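\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Short proofs of two theorems on inward tame manifolds]
{Short proofs of two theorems of Guilbault and Tinsley on inward tame
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault and Tinsley proved that an inward tame manifold with compact
boundary has finitely many ends, with semistable fundamental group and stable
homology at each. They also built open $n$-manifolds, $n\geq6$, whose clean
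neighborhoods of infinity have finite homotopy type but whose fundamental
group at infinity is not perfectly semistable. We give short proofs of both
results. The three conclusions of the first follow from one application of
Poincar\'e duality with local coefficients. The examples are obtained by
deleting from $S^n$ a nested intersection of regular neighborhoods of
$2$-complexes. The construction uses no handle theory and also covers $n=5$.
\end{abstract}

\maketitle

\section{Introduction}

Siebenmann's thesis \cite{Si} determines when an end of a high-dimensional
manifold has an open collar neighborhood. One requirement is that the
fundamental group at infinity be stable. To treat ends without that property,
Guilbault \cite{Gui} introduced a weaker structure. A manifold with compact
boundary is a \emph{homotopy collar} if it deformation retracts onto its
boundary, and a manifold is \emph{pseudo-collarable} if it has arbitrarily
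small neighborhoods of infinity that are homotopy collars. Such manifolds are
characterized as follows.

\begin{theorem}[\cite{Gui,GT06}]\label{pseudo}
If a one ended $n$-manifold with compact boundary is pseudo-collarable, then
\begin{enumerate}
\item its clean neighborhoods of infinity have finite homotopy type, and
\item its fundamental group at infinity is perfectly semistable.
\end{enumerate}
The converse holds when $n\geq6$.
\end{theorem}

Condition (1) is equivalent to inward tameness together with the vanishing of
the Wall obstruction $\sigma_\infty$. The two main theorems of Guilbault and
Tinsley \cite{GT03} describe how much of (2) it forces. The purpose of this
paper is to give simpler proofs of both. The first says that semistability is
automatic.

\begin{theorem}\label{tame}
Let $M$ be an inward tame $n$-manifold whose boundary is compact or empty.
Then the number of ends of $M$ is finite. At each end the fundamental group is
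semistable, and the homology is stable in every degree and for every
coefficient group.
\end{theorem}

The second says that perfect semistability is not. It appears in \cite{GT03}
for $n\geq6$.

\begin{theorem}\label{example}
For every $n\geq5$ there is a one ended open $n$-manifold $M_*^n\subset S^n$
such that each clean neighborhood of infinity has finite homotopy type, while
the fundamental group at infinity is not perfectly semistable. In particular,
$M_*^n$ is inward tame and $\sigma_\infty(M_*^n)=0$, but $M_*^n$ is not
pseudo-collarable.
\end{theorem}

In \cite{GT03} the three conclusions of Theorem \ref{tame} are proved
separately. Homotopies are adjusted near a base ray, transversality produces
maps of degree one, and further arguments deal with non-orientable manifolds
and general coefficients. Here we show that homology at infinity is stable for
every \emph{local} coefficient system (Proposition \ref{stable}). Degree zero
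then gives the other two conclusions: coefficients in $\Z$ count the ends, and
coefficients in a group ring detect $\pi_1$-semistability.

The examples in \cite{GT03} are assembled from handles, their finiteness is
verified by reordering, carving out and cancelling handles, and their groups
are analyzed with the Karrass--Solitar subgroup theorem. We keep the same
groups, but realize them by embedding their presentation complexes in $S^n$,
each in a regular neighborhood of the one before. Duality reduces finiteness
to the fact that an exponent sum equals $-1$. An explicit finite solvable
quotient takes the place of the subgroup theorem.

Later work has extended these results. Guilbault and Tinsley \cite{GT17}, who
quote Theorem \ref{tame}, strengthen semistability to ``almost perfect''
semistability and give more refined examples. Other manifolds that are not
pseudo-collarable were constructed by Rolland \cite[Chapter 5]{Ro} and by Gu
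\cite{Gu}.

\begin{remark}
Several of the ideas used here have a history. Poincar\'e duality is a standard
tool for studying homology at infinity and for comparing notions of tameness;
see \cite{Si,HR,Ge}. It is used to count ends in \cite[Proposition 5.4]{GG}.
Making open manifolds from regular neighborhoods of $2$-complexes in spheres
goes back to Newman \cite{Ne}, and nesting such neighborhoods is a familiar
device in shape theory. Lemma \ref{cancel} is the algebraic counterpart of the
handle cancellation in \cite{GT03}. Cobordisms whose relative homology vanishes
over a quotient of the fundamental group, as in Proposition \ref{finite},
underlie the near pseudo-collars of \cite{GT17}.
\end{remark}

Section \ref{background} fixes terminology and lists the standard tools.
Theorems \ref{tame} and \ref{example} are proved in Sections \ref{stability}
and \ref{construction}, which can be read in either order. Section
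\ref{question} raises a question about dimension four.

\section{Definitions and Background}\label{background}

\subsection{Inverse sequences}

The maps in an inverse sequence of groups
$G_0\leftarrow G_1\leftarrow\cdots$, and their composites, are called
\emph{bonds}. Sequences $\{G_i\}$ and $\{H_j\}$ are \emph{pro-equivalent} if
there are indices $i_0<i_1<\cdots$ and $j_0<j_1<\cdots$ and homomorphisms
\begin{equation}\label{ladder}
G_{i_0}\leftarrow H_{j_0}\leftarrow G_{i_1}\leftarrow H_{j_1}\leftarrow
G_{i_2}\leftarrow H_{j_2}\leftarrow\cdots
\end{equation}
in which any two consecutive arrows compose to a bond. If the bonds of
$\{G_i\}$ are onto, then so is each arrow $H_{j_k}\to G_{i_k}$.

A sequence is \emph{stable} if it is pro-equivalent to a sequence of
isomorphisms, and \emph{semistable} if it is pro-equivalent to a sequence of
surjections. It is \emph{perfectly semistable} if it is pro-equivalent to a
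sequence $\{H_j\}$ of finitely presentable groups in which each
$H_j\to H_{j-1}$ is onto with perfect kernel. (A group is \emph{perfect} if it
equals its commutator subgroup.) The following facts are standard.

\begin{lemma}\label{sequences}
Let $\{G_i\}$ be an inverse sequence of groups.
\begin{enumerate}
\item[(a)] If, for each $i$, the image of $G_j\to G_i$ is independent of $j$
for large $j$, then $\{G_i\}$ is semistable.
\item[(b)] If $\{G_i\}$ is stable and its bonds are onto, then
$G_{i+1}\to G_i$ is an isomorphism for all large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The eventual images $G_i'\subset G_i$ form a sequence of surjections. The
inclusions $G_i'\to G_i$ and the bonds $G_j\to G_i'$, for $j$ large, give a
diagram \eqref{ladder}.

(b) Take a diagram \eqref{ladder} in which the bonds of $\{H_j\}$ are
isomorphisms. For $k\geq1$ the surjection $H_{j_k}\to G_{i_k}$ is injective,
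since $H_{j_k}\to H_{j_{k-1}}$ factors through it. So $G_{i_{k+1}}\to G_{i_k}$
is an isomorphism, as are the surjections of which it is the composite.
\end{proof}

\subsection{Ends of manifolds}

As in \cite{GT03}, we work in the PL category. Let $M$ be a manifold with
compact, possibly empty, boundary. A \emph{neighborhood of infinity} is a
subset whose complement has compact closure. It is \emph{clean} if it is a
codimension $0$ submanifold with bicollared boundary, closed as a subset of $M$
and disjoint from $\partial M$. By a \emph{cofinal sequence} we mean a sequence
of clean neighborhoods of infinity with $N_{i+1}\subset\inte N_i$ and
$\bigcap N_i=\emptyset$. The number of \emph{ends} of $M$ is the supremum over
$i$ of the number of noncompact components of $N_i$.

When $M$ has one end, the $N_i$ may be chosen connected. Pick points
$p_i\in N_i$ and join $p_i$ to $p_{i+1}$ by a path in $N_i$. These paths form a
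\emph{base ray}, and they make $\{\pi_1(N_i,p_i)\}$ an inverse sequence, the
\emph{fundamental group at infinity}. The \emph{homology at infinity} is the
sequence $\{H_k(N_i)\}$.

A \emph{taming homotopy} for $P\subset M$ is a homotopy
$h\colon P\times[0,1]\to P$ such that $h_0=\id$ and $h_1(P)$ has compact
closure. The manifold $M$ is \emph{inward tame} if arbitrarily small
neighborhoods of infinity have taming homotopies.

\begin{lemma}\label{taming}
If $M$ is inward tame, and $P$ is either $M$ or a clean neighborhood of
infinity, then $P$ has a taming homotopy.
\end{lemma}

\begin{proof}
Choose neighborhoods of infinity $N\subset U\subset\inte P$, where $N$ is clean
and $U$ has a taming homotopy. Restrict that homotopy to $N$ and extend it, by
the homotopy extension property, to a homotopy $h$ of $\id_P$. Both $h_1(N)$
and $h_1(\overline{P-N})$ have compact closure.
\end{proof}

We use three textbook tools.

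\medskip\noindent\textbf{Duality} (\cite[Chapter 2]{Wa}, \cite{Sp}). Let $W$ be
a compact $n$-manifold with orientation system $\mathcal O$, whose boundary is
the disjoint union of closed manifolds $P$ and $Q$. For every local system $L$
of abelian groups, cap product with the fundamental class is an isomorphism
\[
H^{n-k}(W,P;L\otimes\mathcal O)\cong H_k(W,Q;L).
\]
For a compact codimension $0$ submanifold $C$ of an $n$-manifold $N$, with
$\inte C=C-\partial C$, this and excision give
\begin{equation}\label{duality}
H^{n-k}(C;L\otimes\mathcal O)\cong H_k(N,N-\inte C;L).
\end{equation}
By naturality of cap products, restriction to a smaller $C$ on the left
corresponds to the map induced by inclusion on the right.

\medskip\noindent\textbf{Whitehead's theorem} (\cite[Sections 3.H, 4.1,
4.2]{Ha}). Let $X$ be a connected polyhedron, $A$ a subpolyhedron and
$\pi=\pi_1X$. The homology of $X$, $A$ or $(X,A)$ with local coefficients
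$\Z\pi$ is the integral homology of its preimage in the universal cover of $X$.
If $A$ is connected, $\pi_1A\to\pi$ is an isomorphism and $H_*(X,A;\Z\pi)=0$,
then $X$ strong deformation retracts onto $A$.

\medskip\noindent\textbf{General position and regular neighborhoods}
(\cite[Chapters 3 and 5]{RS}). Let $X$ be a compact polyhedron of dimension at
most $2$ and $W$ a connected $n$-manifold, $n\geq5$. Every map $X\to W$ is
homotopic to a PL embedding into $\inte W$. If $X$ is so embedded, then $W-X$
is connected and $\pi_1(W-X)\to\pi_1W$ is an isomorphism. A regular
neighborhood $R\subset\inte W$ of $X$ strong deformation retracts onto $X$, and
$R-X$ strong deformation retracts onto $\partial R$.

\medskip
The only part of Theorem \ref{pseudo} that we need is the necessity of (2),
which gives the final clause of Theorem \ref{example}. For completeness we
recall the known argument \cite{Gui,GT03}. Let $\{N_i\}$ be a cofinal sequence
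of connected homotopy collars and put $W=\overline{N_i-N_{i+1}}$. The
inclusions $\partial N_i\subset W\subset N_i$ are homotopy equivalences, so
$H_*(W,\partial N_{i+1};\Z\pi_1W)=0$ by duality. The preimage of
$\partial N_{i+1}$ in the universal cover of $W$ is therefore connected and has
$H_1=0$. Thus $\pi_1\partial N_{i+1}\to\pi_1W$, which is the bond
$\pi_1N_{i+1}\to\pi_1N_i$, is a surjection of finitely presentable groups with
perfect kernel.

\section{Inward tameness and stability with local coefficients}
\label{stability}

All parts of Theorem \ref{tame} follow from the next proposition.

\begin{proposition}\label{stable}
Let $N$ be an $n$-manifold with compact boundary that has a taming homotopy,
let $\{N_i\}$ be a cofinal sequence in $N$, and let $L$ be a local system on
$N$. Then $\{H_k(N_i;L)\}$ is stable for every $k$.
\end{proposition}

\begin{proof}
In this proof homology has coefficients $L$ and cohomology has coefficients
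$L'=L\otimes\mathcal O$. The compact manifolds $C_i=\overline{N-N_i}$ exhaust
$N$. Let $h$ be a taming homotopy, and pass to a subsequence so that
\[
h_1(N)\subset C_0\qquad\text{and}\qquad h(C_i\times[0,1])\subset C_{i+1}
\quad\text{for all }i.
\]
Let $\rho_i\colon H^q(N)\to H^q(C_i)$ be restriction. Let
$\sigma_i\colon H^q(C_i)\to H^q(N)$ be induced by $h_1\colon N\to C_i$, where
$h_1^*L'$ is identified with $L'$ by transport along the tracks of $h$. The
homotopy $h$ shows that $\sigma_i\rho_i=\id$. Its restriction
$C_i\times[0,1]\to C_{i+1}$ shows that $\rho_i\sigma_{i+1}$ is the restriction
map $H^q(C_{i+1})\to H^q(C_i)$. Hence, with $K_i^q=\ker\sigma_i$,
\[
H^q(C_i)=\im\rho_i\oplus K_i^q\cong H^q(N)\oplus K_i^q,
\]
and the bonds of the sequence $\{H^q(C_i)\}$ are $\id\oplus\,0$.

Since $N-\inte C_i=\partial N\sqcup N_i$, duality \eqref{duality} turns the
exact sequence of the triple $(N,\partial N\sqcup N_i,\partial N)$ into
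\begin{multline*}
H_{k+1}(N,\partial N)\xrightarrow{\ \alpha_i\ }H^{q}(N)\oplus K_i^{q}
\longrightarrow H_k(N_i)\\
\longrightarrow H_k(N,\partial N)\xrightarrow{\ \beta_i\ }
H^{q+1}(N)\oplus K_i^{q+1},
\end{multline*}
where $q=n-k-1$. These sequences commute with the bonds, which are the identity
on $H_*(N,\partial N)$. So $\alpha_i=(\id\oplus\,0)\circ\alpha_{i+1}$ for all
$i$, which means that $\alpha_i=(\alpha,0)$ with $\alpha$ independent of $i$.
Likewise $\beta_i=(\beta,0)$. We obtain short exact sequences
\[
0\longrightarrow(\coker\alpha)\oplus K_i^q\longrightarrow H_k(N_i)
\longrightarrow\ker\beta\longrightarrow0
\]
that commute with the bonds. By the ordinary five lemma, the bonds induce
isomorphisms between the quotients $Q_i=H_k(N_i)/K_i^q$. The bond out of
$H_k(N_{i+1})$ kills $K_{i+1}^q$, so it factors as
$H_k(N_{i+1})\to Q_{i+1}\to H_k(N_i)$. These factorizations form a diagram
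\eqref{ladder} for $\{H_k(N_i)\}$ and $\{Q_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By Lemma \ref{taming}, Proposition \ref{stable} applies to $M$ and to each of
its clean neighborhoods of infinity.

\medskip\noindent\emph{Finitely many ends.} A taming homotopy moves every
component of $M$ into a single compact set, so $M$ has finitely many
components. So does each clean neighborhood of infinity, its boundary being
compact. Discarding compact components, we get a cofinal sequence $\{N_i\}$ in
which all components are noncompact. The bonds of $\{H_0(N_i;\Z)\}$ are then
onto. By Proposition \ref{stable} and Lemma \ref{sequences}(b), they are
eventually isomorphisms, so $M$ has finitely many ends.

For large $i$, each component of $N_i$ is one ended. It is also inward tame,
because taming homotopies preserve components. We may therefore assume that $M$
has one end and that each $N_i$ is connected.

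\medskip\noindent\emph{Stable homology.} This is Proposition \ref{stable} with
$N=M$ and $L$ constant.

\medskip\noindent\emph{Semistable fundamental group.} Choose any base ray and
fix $i$. Put $\pi=\pi_1(N_i,p_i)$, and for $j>i$ let $I_j\leq\pi$ be the image
of $\pi_1(N_j,p_j)$. In the universal cover of $N_i$, the group $\pi$ permutes
the components of the preimage of $N_j$ transitively. The lift of the base ray
selects one such component for each $j$. The selected components are nested,
and their stabilizers are the groups $I_j$. Thus $\{H_0(N_j;\Z\pi)\}_{j>i}$ is
the sequence of natural surjections
\[
\Z[\pi/I_{i+1}]\twoheadleftarrow\Z[\pi/I_{i+2}]\twoheadleftarrow
\Z[\pi/I_{i+3}]\twoheadleftarrow\cdots
\]
between free abelian groups on sets of cosets. It is stable, by Proposition
\ref{stable} with $N=N_i$ and $L=\Z\pi$. By Lemma \ref{sequences}(b), its bonds
are eventually injective; that is, $I_j=I_{j+1}$ for all large $j$. Now apply
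Lemma \ref{sequences}(a).
\end{proof}

\section{Proof of Theorem \ref{example}}\label{construction}

We first show that a certain inverse sequence of groups is not perfectly
semistable. We then realize it at the end of an open subset of $S^n$ and check
finiteness.

\subsection{Group theory}

Following \cite{GT03}, let
\[
G_j=\langle a_0,\dots,a_j\mid a_{k-1}^{-1}a_ka_{k-1}=a_k^2\ \text{ for }
1\leq k\leq j\rangle,
\]
and let $\psi_j\colon G_j\to G_{j-1}$ be the surjection that kills $a_j$ and
fixes the other generators. The relations are those of Higman \cite{Hi}, whose
argument also suggests the modulus $2^m-1$ below.

\begin{lemma}\label{solvable}
For each $j$ there is a homomorphism $\varphi_j$ from $G_j$ to a finite
solvable group with $\varphi_j(a_j)\neq1$.
\end{lemma}

\begin{proof}
Let $\varphi_0$ map $G_0\cong\Z$ onto $\Z/2$. Given $\varphi_j\colon G_j\to S$,
let $m\geq2$ be the order of $s=\varphi_j(a_j)$. Let $V$ be the additive group
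of the group ring of $S$ over $\Z/(2^m-1)$, with $S$ acting by right
multiplication. The element
\[
v=\sum_{k=0}^{m-1}2^ks^{-k}\in V
\]
is nonzero and satisfies $v\cdot s=2v$. In the finite solvable group
$S\ltimes V$, written multiplicatively, this says that $s^{-1}vs=v^2$. So
$a_{j+1}\mapsto v$ extends $\varphi_j$ to the required $\varphi_{j+1}$.
\end{proof}

\begin{proposition}\label{notperfect}
The sequence $\{G_j,\psi_j\}$ is not perfectly semistable.
\end{proposition}

\begin{proof}
Suppose there is a diagram \eqref{ladder} in which each $H_j\to H_{j-1}$ is
onto with perfect kernel. A homomorphism to a solvable group kills every
perfect subgroup. By induction, then, every homomorphism from $H_{j_2}$ to a
solvable group factors through the bond $H_{j_2}\to H_{j_0}$.

The arrow $f\colon H_{j_2}\to G_{i_2}$ is onto, so $f(x)=a_{i_2}$ for some $x$.
Since $a_{i_2}$ dies in $G_{i_1}$, the element $x$ dies in $H_{j_0}$. Hence
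$\varphi_{i_2}\circ f$ kills $x$, contrary to $\varphi_{i_2}(a_{i_2})\neq1$.
\end{proof}

\subsection{Construction of $M_*^n$}

Let $X_j$ be the $2$-complex of the above presentation of $G_j$. It is a
compact polyhedron, and $X_{j+1}$ is obtained from $X_j$ by adding a loop
$a_{j+1}$ and a $2$-cell attached along the word
\[
w=a_j^{-1}a_{j+1}a_ja_{j+1}^{-2}.
\]
Collapsing $a_{j+1}$ to the vertex turns $w$ into the null-homotopic loop
$a_j^{-1}a_j$. So the collapse extends to a retraction
$r_{j+1}\colon X_{j+1}\to X_j$, which induces $\psi_{j+1}$.

\begin{lemma}\label{cancel}
If $L$ is a local system on $X_j$ with trivial monodromy around $a_j$, then
$r_{j+1}^*\colon H^*(X_j;L)\to H^*(X_{j+1};r_{j+1}^*L)$ is an isomorphism.
\end{lemma}

\begin{proof}
The cellular cochain complex of $(X_{j+1},X_j)$ with coefficients $r_{j+1}^*L$
consists of two copies of the fiber of $L$, in degrees $1$ and $2$. Both $a_j$
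and $a_{j+1}$ have trivial monodromy, so the coboundary is multiplication by
the exponent sum of $a_{j+1}$ in $w$, which is $-1$. The relative cohomology
therefore vanishes, and restriction to $X_j$ is an isomorphism. Hence so is its
right inverse $r_{j+1}^*$.
\end{proof}

Fix $n\geq5$. Choose a PL embedding $e_0\colon X_0\to S^n$ and a regular
neighborhood $R_0$ of its image. Given $e_j$ and $R_j$, use general position to
choose a PL embedding $e_{j+1}\colon X_{j+1}\to\inte R_j$ with
\begin{equation}\label{nest}
e_{j+1}\simeq e_j\circ r_{j+1}\quad\text{in }R_j,
\end{equation}
and let $R_{j+1}\subset\inte R_j$ be a regular neighborhood of its image. Each
$e_j\colon X_j\to R_j$ is a homotopy equivalence, and by \eqref{nest} these
equivalences identify $r_{j+1}$, up to homotopy, with the inclusion
$R_{j+1}\subset R_j$. Define
\[
M_*^n=S^n-\bigcap_{j\geq0}R_j,\qquad N_i=R_i\cap M_*^n,\qquad
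W_{i,j}=R_i-\inte R_j\quad(i<j).
\]
Then $M_*^n$ is an open manifold, and $\{N_i\}$ is a cofinal sequence in it.
For fixed $i$ the compact manifolds $W_{i,j}$ increase with $j$, and every
compact subset of $N_i$ lies in one of them.

\begin{proposition}\label{pione}
The spaces $W_{i,j}\subset N_i\subset R_i$ are connected, and both inclusions
induce isomorphisms on $\pi_1$. The manifold $M_*^n$ is one ended, and its
fundamental group at infinity is $\{G_j,\psi_j\}$.
\end{proposition}

\begin{proof}
The manifold $W_{i,j}$ is a deformation retract of $R_i-e_j(X_j)$. By general
position it is connected, and $\pi_1W_{i,j}\to\pi_1R_i$ is an isomorphism.
Taking the union over $j$ gives the same conclusions for $N_i$. In particular
$M_*^n$ has one end. (It is connected, by the same argument with $S^n$ in place
of $R_i$.)

For any base ray we now have identifications
$\pi_1(N_j,p_j)\cong\pi_1(R_j,p_j)\cong G_j$. By \eqref{nest}, they turn the
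$j$th bond into $\psi_j$ followed by an inner automorphism of $G_{j-1}$. Since
$\psi_j$ is onto, that automorphism can be removed by conjugating the $j$th
identification. Do this for $j=1,2,\dots$ in turn.
\end{proof}

\begin{proposition}\label{finite}
Each $N_i$ strong deformation retracts onto $W_{i,i+1}$. Consequently, all
clean neighborhoods of infinity in $M_*^n$ have finite homotopy type.
\end{proposition}

\begin{proof}
Let $L$ be the local system $\Z\pi_1R_i$ on $R_i$, and let $j>i$. By
\eqref{nest}, the loop $e_j(a_j)$ is null-homotopic in $R_{j-1}\subset R_i$.
So Lemma \ref{cancel} applies to $e_j^*L$, and it shows that
$H^*(R_j,R_{j+1};L)=0$. The manifold $W_{j,j+1}\subset S^n$ is orientable, with
boundary $\partial R_j\sqcup\partial R_{j+1}$. Excision, duality and excision
again give, for all $k$,
\begin{align*}
H_k(W_{i,j+1},W_{i,j};L)&\cong H_k(W_{j,j+1},\partial R_j;L)\\
&\cong H^{n-k}(W_{j,j+1},\partial R_{j+1};L)\\
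&\cong H^{n-k}(R_j,R_{j+1};L)=0.
\end{align*}
This holds for every $j>i$, so passing to the union gives
$H_*(N_i,W_{i,i+1};L)=0$. By Proposition \ref{pione}, $L$ restricts to
$\Z\pi_1N_i$ on $N_i$, and $W_{i,i+1}\subset N_i$ is an inclusion of connected
polyhedra that induces an isomorphism on $\pi_1$. Whitehead's theorem gives the
first assertion.

An arbitrary clean neighborhood of infinity $N$ contains some $N_i$ in its
interior. Extending by the identity, we deform $N$ onto the compact polyhedron
$\overline{N-N_i}\cup W_{i,i+1}$.
\end{proof}

Propositions \ref{notperfect}, \ref{pione} and \ref{finite} prove Theorem
\ref{example}.

\section{A Question}\label{question}

The hypothesis $n\geq5$ was used twice: to embed $X_{j+1}$ in $R_j$, and to
know that deleting an embedded $2$-complex preserves the fundamental group.
General position gives neither when $n=4$, and we do not know the answer to the
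following.

\begin{question}
Is there a one ended open subset of $S^4$ whose clean neighborhoods of infinity
have finite homotopy type, but whose fundamental group at infinity is not
perfectly semistable?
\end{question}

\end{document}
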